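\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sO}{\widetilde O}
\newcommand{\sOB}{\widetilde O_B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ld}{ld}

\title{Faster separating linear forms for bivariate systems\\ via almost lucky primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two coprime polynomials in $\Z[x,y]$ of degree at most $d$ and bitsize at most $\tau$, we look for a form $x+ay$, with $a$ of bitsize $O(\log d)$, that is injective on their common complex zeros. The best known bit complexities for this problem are $\sOB(d^6+d^5\tau)$ in the worst case and $\sOB(d^5+d^4\tau)$ in the Las-Vegas setting. For any fixed $\eps>0$, we give a deterministic algorithm of complexity $\sOB(d^{4+\eps}+d^{3.5+\eps}\tau)$ and a Las-Vegas algorithm of expected complexity $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$. No genericity assumption is made. The same methods compute a Rational Univariate Representation of the solutions in $\sOB(d^{4+\eps}\tau)$ in the worst case, and in $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$ in the Las-Vegas setting.
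\end{abstract}

\section{Introduction}

Many exact solvers describe the solutions of a polynomial system as rational functions of the roots of one univariate polynomial. To do so, they need a \emph{separating linear form}, that is, a linear form that is injective on the set of complex solutions. Almost every form is separating. The difficulty is to produce one that has small coefficients and is guaranteed to be correct.

Consider two polynomials in $\Z[x,y]$ of total degree at most $d$ and bitsize at most $\tau$. Diochnos et al.~\cite{DET09} showed that a separating form can be found with $\sOB(d^{10}+d^9\tau)$ bit operations, and Bouzidi et al.~\cite{BLPR15} lowered this to $\sOB(d^8+d^7\tau)$. Bouzidi, Lazard, Moroz, Pouget and Rouillier~\cite{BLMPR14}, whose work is our starting point, obtained $\sOB(d^7+d^6\tau)$ in the worst case and $\sOB(d^5+d^4\tau)$ in the Las-Vegas setting. The worst-case bound was then reduced to $\sOB(d^6+d^5\tau)$ by Kobel and Sagraloff~\cite{KS15} and by Bouzidi et al.~\cite{BLMPRS16}. The latter paper also computes rational parameterizations, in $\sOB(d^6+d^5\tau)$ in the worst case and $\sOB(d^5+d^4\tau)$ on average. To our knowledge, none of these last bounds has been improved. Mehrabi and Schost~\cite{MS16} solve the system in $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$, but their algorithm is Monte-Carlo and its output is not certified.

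Both records coincide with the cost of a basic operation. After a shear, the resultant of the two polynomials has degree $O(d^2)$ and bitsize $\sO(d^2+d\tau)$. Subresultant algorithms compute it in $\sOB(d^5+d^4\tau)$, and compute its squarefree part deterministically in $\sOB(d^6+d^5\tau)$. Over finite fields, almost linear randomized algorithms are known for generic resultants~\cite{HL21} and for the last invariant factor of the Sylvester matrix~\cite{Vil23}, but they do not give the resultant of an arbitrary system.

\smallskip
\noindent{\bf Main results.}\quad
Let $\eps>0$ be fixed. Our first result is a deterministic algorithm that computes a separating form $x+ay$, with $0\le a\le d^4+O(d^2)$, using
\[\sOB(d^{4+\eps}+d^{3.5+\eps}\tau)\]
bit operations (Theorem~\ref{thm:main}). This gains a factor of at least $d^{1.5-\eps}$ over \cite{KS15,BLMPRS16}, and for $\eps<1/2$ it is also below the best known Las-Vegas bound.

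Our second result is a Las-Vegas algorithm of expected bit complexity $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$ (Theorem~\ref{thm:lv}), which gains a factor $d^{1-\eps}$ over \cite{BLMPR14,BLMPRS16}.

Finally, we compute a Rational Univariate Representation (RUR)~\cite{Rou99} of the system within the same expected complexity, and in $\sOB(d^{4+\eps}\tau)$ in the worst case (Theorem~\ref{thm:rur}). The bound of~\cite{MS16} is thus reached by an algorithm that never errs.

\section{Overview}

The algorithms of \cite{BLPR15,BLMPR14} first find a \emph{lucky} prime, modulo which the system keeps its number of distinct solutions, and then find a separating form modulo that prime. We keep this outline and change it in three ways.

First, we work faster modulo a prime (Sections~\ref{sec:traces} and~\ref{sec:mod}). We compute the resultant and count the distinct solutions in $\sOB(d^{2+\eps})$, and we find a separating form in $\sOB(d^{4+\eps})$. All three tasks reduce to computing traces, which we do with the method of Kedlaya and Umans~\cite{KU11}. That method was adapted to bivariate ideals in \cite{PS13,HL21,Vil23}, and our division procedure is a variant of Villard's~\cite{Vil23}. We avoid genericity assumptions by obtaining the trace form from the classical residue formula. A closely related formula is used by Moroz and Schost~\cite{MoS16} for truncated resultants.

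Second, we show in Section~\ref{sec:prime} that the number of solutions lost modulo $\mu$, summed over the relevant primes $\mu$, is $\sO(d^2\tau)$. In comparison, the bound on the number of unlucky primes in \cite[Prop.~13]{BLPR15} is $\sO(d^4+d^3\tau)$. The proof uses an interpolation determinant, in the spirit of~\cite{BP89}.

Third, we do not wait for a lucky prime. Among $\sO(d^{1.5}\tau)$ primes, one loses at most $\lceil\sqrt d\,\rceil$ solutions. Section~\ref{sec:lift} treats the solutions that merge modulo this prime by $\mu$-adic lifting. We cannot afford to separate all of them, but there is no need to. If $x+ay$ takes the same value at two solutions, it does so at every conjugate pair, and one of these pairs differs within the first $\sO(d\tau)$ digits. Nir~\cite{Nir26} uses a similar trade-off between the search for a prime and the cost of lifting to find integer roots of squarefree univariate polynomials.

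We assemble the deterministic algorithm in Section~\ref{sec:wrap}. Sections~\ref{sec:lv} and~\ref{sec:rur} cover the Las-Vegas algorithm and the RUR.

\section{Notation and preliminaries}

Logarithms are in base 2, and $O_B$ counts bit operations on a RAM. We fix $0<\eps\le1$. The notations $\sO$ and $\sOB$ hide polylogarithmic factors in $d$ and $\tau$, which may depend on $\eps$. A prime $\mu$ is \emph{large} if $\mu>Cd^4$, where the constant $C\ge100$ depends only on $\eps$ and is chosen in the proof of Proposition~\ref{prop:powers}. The primes used by our algorithms have bitsize $O(\log d\tau)$.

We write $\F_\mu=\Z/\mu\Z$, and a bar denotes reduction. For each $\mu$, we embed the algebraic numbers in an algebraic closure of the $\mu$-adic numbers, with valuation $\nu$ normalized by $\nu(\mu)=1$. The Gauss valuation of a polynomial is the least valuation of its coefficients. It is additive on products.

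The input polynomials $P,Q\in\Z[x,y]$ have no common factor of positive degree. They have total degrees $p,q\le d$, with $d\ge2$, and bitsize at most $\tau$. If one of them is constant, or if both lie in $\Z[x]$ or both in $\Z[y]$, there is no solution; we discard these cases. Let $V$ be the set of complex solutions and $N=\#V$. A solution $\sigma=(x_\sigma,y_\sigma)$ has intersection multiplicity $m_\sigma$, and $\sum m_\sigma\le d^2$. We set
\[H=2d\,(\tau+2\lceil\log(d+1)\rceil)\in\sO(d\tau),\qquad \delta=\lceil\sqrt d\,\rceil .\]

\noindent{\bf Resultants.}\quad
As in \cite{BLPR15}, let $R(t,s)=\Res_y(P(t-sy,y),Q(t-sy,y))$. Let $L_P(s)$ and $L_Q(s)$ be the coefficients of $y^p$ in $P(t-sy,y)$ and of $y^q$ in $Q(t-sy,y)$. They are nonzero and have degree at most $d$. Let $L_R(s)$ be the leading coefficient of $R$ in $t$. The polynomial $R$ has degree $O(d^2)$ and bitsize $\sO(d^2+d\tau)$~\cite{BLPR15}. The same bitsize bound thus holds when $R$ or $\partial_sR$ is specialized at integers of bitsize $O(\log d)$.

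\begin{lemma}[{\cite[Props.~2 and 5]{BKM05}, \cite{BLPR15}}]\label{lem:res}
For coprime $P,Q$ over a field,
\begin{equation}\label{eq:R}
R(t,s)=L_R(s)\prod_\sigma(t-x_\sigma-sy_\sigma)^{m_\sigma},
\end{equation}
where $\sigma$ ranges over the solutions in the algebraic closure. If $L_P(a)L_Q(a)\ne0$, then $L_R(a)\neq0$ and $R(t,a)=\Res_y(P(t-ay,y),Q(t-ay,y))$.
\end{lemma}

\begin{lemma}\label{lem:height}
Let $c_x$ and $c_y$ be the leading coefficients of $\Res_y(P,Q)$ and $\Res_x(P,Q)$. The number $|c_x|\prod_{\sigma\in V}\max(1,|x_\sigma|)$ is at most $2^H$ for the complex absolute value, and at most $1$ for every non-Archimedean one. The same holds for $y$. Moreover, $P$ and $Q$ remain coprime modulo every prime that does not divide $c_xc_y$.
\end{lemma}
\begin{proof}
If $j$ solutions have abscissa $x_0$, the vectors of powers of their ordinates give $j$ independent vectors in the kernel of the Sylvester matrix at $x_0$. Hence $\prod_\sigma(x-x_\sigma)$ divides $\Res_y(P,Q)$, whose 1-norm is at most $\|P\|_1^d\|Q\|_1^d\le2^H$. The two bounds follow from Landau's inequality and Gauss's lemma. The last claim holds because both resultants belong to the ideal $\langle P,Q\rangle$ of $\Z[x,y]$.
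\end{proof}

\noindent{\bf Free lines and good primes.}\quad
Our modular algorithms need a line on which the two curves do not meet.

\begin{definition}
The line $x+\alpha y=\beta$ is {\bf free} if $L_P(\alpha)L_Q(\alpha)R(\beta,\alpha)\ne0$. Over $\Z$, we require $\alpha$ and $\beta$ to be integers of bitsize $O(\log d)$. Given such a line, a large prime is {\bf admissible} if it does not divide this product, and {\bf good} if, in addition, it does not divide $L_R(\alpha)$.
\end{definition}

Modulo an admissible prime $\mu$, the degrees $p,q$ are unchanged and $\bar R\neq0$ is the resultant attached to $\bar P,\bar Q$. These two polynomials are therefore coprime, and the line remains free. Let $N_\mu$ be their number of distinct common zeros over $\overline{\F}_\mu$.

\begin{lemma}\label{lem:red}
If $\mu$ is good, the points of $V$ have coordinates of nonnegative valuation. Their reductions are exactly the solutions of $\{\bar P,\bar Q\}$, and multiplicities add up under reduction. In particular, $N_\mu\le N$.
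\end{lemma}
\begin{proof}
In \eqref{eq:R}, the Gauss valuation of $R$ is nonnegative, that of $L_R$ is zero, and that of each linear factor is nonpositive. All are thus zero. It remains to reduce \eqref{eq:R} and to compare it with the same identity for $\bar P,\bar Q$.
\end{proof}

We call $N-N_\mu$ the \emph{defect} of the good prime $\mu$. The prime is \emph{lucky} if its defect is zero, and \emph{almost lucky} if its defect is at most $\delta$.

\smallskip
\noindent{\bf Complexity.}\quad
The following operations take softly linear time, deterministically, provided the elements to be inverted are units \cite{GG13,BLS03}: products of polynomials in a fixed number of variables, division by a monic polynomial, Taylor shifts, multipoint evaluation, interpolation and its transpose, inverses, roots and exponentials of power series, Hensel lifting, remainder trees and Chinese remaindering. So do gcds and squarefree decompositions in $\F_\mu[t]$, in degree less than $\mu$. We also use the following bounds.

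\begin{lemma}[\cite{Rei97,GG13}]\label{lem:cost}
The resultant of two polynomials of degree at most $e$ can be computed with $\sO(e^3)$ field operations in $\F_\mu[t,y]$. For inputs of bitsize $h$, it can be computed in $\sOB(e^2h)$ in $\Z[y]$ and in $\sOB(e^4h)$ in $\Z[t,y]$. A gcd in $\Z[y]$ can be computed by a Las-Vegas algorithm of expected complexity $\sOB(e^2+eh)$.
\end{lemma}

\begin{lemma}[\cite{DMSX06}]\label{lem:d5}
Let $h\in\F_\mu[u]$ be squarefree of degree $e$, and let $F,G\in(\F_\mu[u]/\langle h\rangle)[v]$ have degree at most $m$. With $\sO(em)$ field operations, one can deterministically compute a factorization $h=\prod h_i$ and polynomials $G_i$ such that $G_i(\xi,v)$ is the monic gcd of $F(\xi,v)$ and $G(\xi,v)$ for every root $\xi$ of $h_i$. Each nonzero $G_i$ is monic in $v$.
\end{lemma}

In particular, computing $R(\beta,\alpha)$ and testing whether a line is free cost $\sOB(d^3+d^2\tau)$. A sieve and remainder trees give the first $K$ admissible primes, with the reductions of $P$, $Q$ and $R(\beta,\alpha)$, in $\sOB(d^4+d^3\tau+d^2K)$. The same holds for good primes once $L_R(\alpha)$ is known.

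\section{Traces}\label{sec:traces}

\subsection{Reduction and trace formula}\label{sec:formula}

Let $\F$ be $\mathbb C$, or $\F_\mu$ with $\mu$ admissible for a given free line $x+\alpha y=\beta$. We send this line to infinity by setting
\[z=x+\alpha y-\beta,\qquad u=1/z,\qquad v=y/z .\]
Let $P_0(z,y)$ and $Q_0(z,y)$ be $P$ and $Q$ written in the coordinates $(z,y)$ and made monic in $y$. They are obtained by $O(d)$ Taylor shifts, hence with $\sO(d^2)$ operations. Then $\hat P=u^pP_0$ and $\hat Q=u^qQ_0$ are coprime polynomials in $(u,v)$, of degrees $p$ and $q$, and monic in $v$.

Let $Z$ be the set of common zeros of $\hat P$ and $\hat Q$. The points of $Z$ with $u\ne0$ correspond to the solutions of $\{P,Q\}$, with the same multiplicities. The multiplicities of all the points of $Z$ sum to at most $d^2$. For $F\in\F[u,v]$, we define
\[\Tr(F)=\sum_{\sigma\in Z}m_\sigma F(\sigma).\]

Consider the ring $\cO=\F[[z]][y]/\langle P_0\rangle$. Since the line is free, $P_0(0,y)$ and $Q_0(0,y)$ are coprime. Hence $Q_0$ is a unit of $\cO$, and Newton iteration gives its inverse modulo $z^D$ with $\sO(dD)$ operations. Every element of $\cO[1/z]=\F((1/u))[v]/\langle\hat P\rangle$ has a unique expansion $\sum c_{ij}u^iv^j$ with $0\le j<p$ and $i$ bounded above. Since $u^iv^j=z^{-i-j}y^j$, the element lies in $z^{-e}\cO$ if and only if all its terms satisfy $i+j\le e$.

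\begin{lemma}\label{lem:reduce}
Let $D\ge d$. Any $F\in\F[u,v]$ of degree at most $D$ is congruent modulo $\langle\hat P,\hat Q\rangle$ to a polynomial of degree at most $2d$, which can be computed with $\sO(D^2)$ operations.
\end{lemma}
\begin{proof}
We have $F/\hat Q\in z^{q-D}\cO$. Write $F/\hat Q=g+h$, where the polynomial $g$ collects the terms with $i\ge0$. These terms have nonpositive exponents in $z$, so $g$ is obtained by computing in $\cO$ modulo $z^{D+1}$. The terms of $h$ satisfy $i+j\le p-2$, so $F-\hat Qg=\hat Qh$ lies in $z^{2-p-q}\cO$. The remainder of $F-\hat Qg$ by $\hat P$ thus has degree at most $p+q-2$.
\end{proof}

\begin{lemma}\label{lem:moments}
For $D\ge d$, the traces $\Tr(u^iv^j)$, $0\le i,j\le D$, can be computed with $\sO(D^2)$ operations.
\end{lemma}
\begin{proof}
Let $\mathcal J=\hat P_v\hat Q_u-\hat P_u\hat Q_v$. We first prove that $\Tr(F)$ is the coefficient of $u^{-1}v^{p-1}$ in the expansion of $F\mathcal J/\hat Q$.

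Let $\Phi\in\F(u)$ be the coefficient of $v^{p-1}$ in $F\mathcal J/\hat Q$ modulo $\hat P$. It is the sum of the residues, in $v$, of $F\mathcal J/(\hat P\hat Q)$ at the roots of $\hat P$. Fix $u_0\in\overline\F$. As the characteristic is zero or larger than $p$, we can write $\hat P=\prod_l(v-v_l(u))$ with Puiseux series $v_l$ at $u_0$, not necessarily distinct. Then $\hat P_v/\hat P=\sum_l1/(v-v_l)$ and $\hat P_u/\hat P=-\sum_lv_l'/(v-v_l)$, which gives
\[\Phi=\sum_lF(u,v_l)\,\frac{\frac{d}{du}\hat Q(u,v_l(u))}{\hat Q(u,v_l(u))}.\]
The residue of $\Phi$ at $u_0$ is therefore $\sum_lo_lF(u_0,v_l(u_0))$, where $o_l$ is the order of $\hat Q(u,v_l)$ at $u_0$.

For a point $\sigma$ above $u_0$, let $\hat P_\sigma$ be the product of the $v-v_l$ over the branches through $\sigma$. Then $m_\sigma$ is the dimension of $\overline\F[[u-u_0]][v]/\langle\hat P_\sigma,\hat Q\rangle$. This is the order of the determinant of the multiplication by $\hat Q$ modulo $\hat P_\sigma$, that is, the sum of the $o_l$ over these branches. The finite residues of $\Phi$ thus sum to $\Tr(F)$. This sum is the coefficient of $u^{-1}$ in the expansion of $\Phi$ at infinity, as claimed.

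Now $W=z^{p-2}\mathcal J/\hat Q$ lies in $\cO$, and we represent it with degree less than $p$ in $y$. By the claim, $\Tr(u^iv^j)$ is the coefficient of $z^{i+j}y^{p-1}$ in $y^jW\bmod P_0$. This is the coefficient of $z^{i+j}y^{-j-1}$ in the expansion of $W/P_0$ in powers of $z$ and $1/y$. One division of series, at precision $O(D)$ in both variables, gives all these coefficients.
\end{proof}

\subsection{Traces of high powers}

Let $\A=\Z/\mu^B\Z$, with $\mu$ large and $B$ polynomially bounded in $d\tau$. The next lemma is essentially due to Kedlaya and Umans~\cite{KU11}. We include its proof in the form we need.

\begin{lemma}\label{lem:ku}
Let $\kappa$ be bounded by a constant. Given $M$ points of $\A^\kappa$, let $\mathsf E$ be the $M\times k^\kappa$ matrix of the values at these points of the monomials with partial degrees less than $k$. The product of $\mathsf E$, or of its transpose, by a vector can be computed in $\sOB((k^2M+k^{\kappa+3})B)$.
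\end{lemma}
\begin{proof}
Lift the points and the vector to $\Z$. The entries of the product then have bitsize $\sO(kB)$, so it suffices to compute them modulo $\sO(kB)$ primes of logarithmic bitsize. For each of these primes, lift to $\Z$ again. The entries now have bitsize $\sO(k)$, so it suffices to compute them modulo all primes $\ell$ up to some bound in $\sO(k)$.

Modulo $\ell$, every row of $\mathsf E$ is a row of the $\kappa$-th Kronecker power of the $\ell\times k$ matrix $(\xi^i)_{\xi\in\F_\ell,\,i<k}$. This power, or its transpose, is applied one factor at a time in $\sOB(k^{\kappa+1})$. The selection of the rows, or its transpose, costs $\sOB(M+k^\kappa)$. There are $\sO(k^2B)$ such computations.
\end{proof}

Consider an ideal $\mathcal I$ of $\A[X_1,\dots,X_n]$, a linear form $\Tr$ that vanishes on $\mathcal I$, and an integer $e$. A polynomial is \emph{short} if its partial degrees are at most $e$. We use three instances.
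\begin{itemize}
\item[(a)] $B=1$, $n=2$, $e=2d$, $\mathcal I=\langle\hat P,\hat Q\rangle$, and $\Tr$ is as above.
\item[(b)] $B=1$, $n=4$, $e=2d$, $\mathcal I$ is generated by $\hat P,\hat Q$ and their copies in new variables $(u',v')$, and $\Tr(F)=\sum_{\sigma,\sigma'\in Z}m_\sigma m_{\sigma'}F(\sigma,\sigma')$.
\item[(c)] $n=1$, $\mathcal I=\langle f\rangle$ with $f$ monic, $\deg f\le e\le 4d^2$, and $\Tr$ is the trace of $\A[X]/\langle f\rangle$.
\end{itemize}
In each instance and for each $D\ge e$, two tasks take $\sO(D^n)$ operations in $\A$: reducing a polynomial of partial degrees at most $D$ to a short one, and listing the traces of all monomials of partial degrees at most $D$. For (a), this is Lemmas~\ref{lem:reduce} and~\ref{lem:moments}. For (b), we reduce coefficientwise in each pair of variables in turn, and the trace of a monomial is a product of two traces from (a). For (c), we use Euclidean division and the expansion of $f'/f$ at infinity.

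\begin{proposition}\label{prop:powers}
In any of these instances, let $G_0,G_1,G_2$ be short, and let $I,J$ be positive integers with $IJ=O(e^n)$. In $\sOB(d^\eps e^nB)$, one can compute
\begin{itemize}
\item[(i)] the traces $\Tr(G_0G_1^iG_2^j)$ for all $0\le i<I$ and $0\le j<J$;
\item[(ii)] a short polynomial congruent to $h(G_1,G_2)$, for a given $h$ of partial degrees less than $I$ and $J$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $k=\lceil d^{\eps/6}\rceil$ and write $i$ and $j$ in base $k$. This takes $\kappa$ digits in total, where $k^\kappa\le k^2IJ$. Since $IJ=O(d^4)$, $\kappa$ is bounded in terms of $\eps$. By repeated squaring and reduction, compute short polynomials $T_1,\dots,T_\kappa$ congruent to the powers $G_1^{k^l}$ and $G_2^{k^l}$ attached to these digits. Each $G_1^iG_2^j$ is then congruent to a monomial in the $T_l$ with exponents less than $k$.

Even after multiplication by $G_0$, such a monomial has partial degrees at most $D=e(\kappa k+1)$ in $X_1,\dots,X_n$. As $D=O(d^3)$, we can choose $C$ so that $D<\mu$. The integers $0,\dots,D$ then have invertible differences in $\A$. Evaluate $G_0$ and the $T_l$ on the grid $\{0,\dots,D\}^n$, which has $M=O(e^nk^4)$ points $\xi$. Let $\mathsf E$ be the matrix of Lemma~\ref{lem:ku} for the points $(T_1(\xi),\dots,T_\kappa(\xi))$.

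For (i), list the traces of the monomials in $X_1,\dots,X_n$ of partial degrees at most $D$. Transposed interpolation along each axis gives weights $\omega_\xi$ such that $\Tr(F)=\sum_\xi\omega_\xi F(\xi)$ for every $F$ with these degrees. The required traces are entries of $\mathsf E^T(\omega_\xi G_0(\xi))_\xi$.

For (ii), multiply $\mathsf E$ by the coefficient vector of $h$. This gives the values on the grid of a polynomial congruent to $h(G_1,G_2)$, which we interpolate and reduce. In both cases, the cost is $\sOB(k^6e^nB)$.
\end{proof}

\subsection{Resultant}

\begin{proposition}\label{prop:res}
Given a free line $x+\alpha y=\beta$, the polynomial $R(t,\alpha)$ can be computed deterministically in $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$.
\end{proposition}
\begin{proof}
Modulo an admissible prime, Lemma~\ref{lem:res} gives
\begin{equation}\label{eq:exp}
\frac{\bar R(\beta+z,\alpha)}{\bar R(\beta,\alpha)}=\prod_{\sigma\in Z}(1-u_\sigma z)^{m_\sigma}\equiv\exp\Big(-\sum_{j=1}^{d^2}\Tr(u^j)\frac{z^j}{j}\Big)\pmod{z^{d^2+1}} .
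\end{equation}
The product has degree at most $d^2$, so Proposition~\ref{prop:powers} yields $\bar R(t,\alpha)$ in $\sOB(d^{2+\eps})$. We conclude by Chinese remaindering over $\sO(d^2+d\tau)$ admissible primes.
\end{proof}

If $R(t,\alpha)$ is constant, the system has no solution and our algorithms stop. We assume from now on that $N\ge1$.

\section{Separating linear form modulo a prime}\label{sec:mod}

In this section, a free line, a good prime $\mu$ and the polynomials $\bar P,\bar Q$ are given. Reversing the polynomial \eqref{eq:exp} gives, in $\sOB(d^{2+\eps})$,
\[\chi(u)=\prod_{\sigma\in Z,\ u_\sigma\ne0}(u-u_\sigma)^{m_\sigma}.\]
Let $\chi=\prod_m\chi_m^m$ be its squarefree decomposition, and let $\chi_*=\prod_m\chi_m$.

\subsection{Number of solutions}

Algorithm~\ref{alg:count} counts the solutions in each fiber $u=\xi$. A fiber of total multiplicity $m$ is described by $m$ power sums, and there are at most $d^2/m$ such fibers. We therefore group the fibers by multiplicity.

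\begin{algorithm}[ht]
\caption{Number of solutions modulo $\mu$}\label{alg:count}
\begin{algorithmic}[1]
\REQUIRE A free line, a good prime $\mu$, and $\bar P,\bar Q$
\ENSURE $N_\mu$
\STATE Compute the $\chi_m$ and $\chi_*$
\FORALL{$J\in\{1,2,4,\dots\}$ such that $h=\prod_{J\le m<2J}\chi_m$ is not constant}
\STATE Let $g=u\chi_*/h$, and compute $\Tr(g\,u^iv^j)$ for $i<\deg h$ and $j<2J$\label{l:tr}
\STATE For $j<2J$, let $A_j(X)$ be the polynomial part of $h(X)\sum_{i<\deg h}\Tr(g\,u^iv^j)X^{-i-1}$
\STATE Compute $s_j=A_j/(gh')\bmod h$ and $\psi(u,w)=\exp(-\sum_{0<j<2J}s_j(u)w^j/j)\bmod\langle h(u),w^{2J}\rangle$
\STATE For $J\le m<2J$ with $\chi_m\neq1$, compute $\phi_m=v^m\psi(u,1/v)\bmod\chi_m(u)$
\ENDFOR
\RETURN $\sum_m\sum_{\chi_m(\xi)=0}\big(m-\deg\gcd(\phi_m(\xi,v),\partial_v\phi_m(\xi,v))\big)$\label{l:gcd}
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:count}
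Algorithm~\ref{alg:count} computes $N_\mu$ in $\sOB(d^{2+\eps})$.
\end{proposition}
\begin{proof}
We start with correctness. For a root $\xi$ of $h$, let $S_j(\xi)=\sum_{u_\sigma=\xi}m_\sigma v_\sigma^j$. The polynomial $g$ is nonzero at the roots of $h$ and vanishes on all the other fibers of $Z$. Hence
\[\sum_{i\ge0}\Tr(g\,u^iv^j)X^{-i-1}=\sum_{h(\xi)=0}\frac{g(\xi)S_j(\xi)}{X-\xi}=\frac{A_j(X)}{h(X)},\]
and taking residues gives $s_j(\xi)=S_j(\xi)$. For a root $\xi$ of $\chi_m$, it follows that $\phi_m(\xi,v)=\prod_{u_\sigma=\xi}(v-v_\sigma)^{m_\sigma}$. As $m<\mu$, each term in Line~\ref{l:gcd} is the number of distinct points in one fiber.

For the complexity, there are $O(\log d)$ values of $J$, and $J\deg h\le d^2$ for each. Line~\ref{l:tr} costs $\sOB(d^{2+\eps})$: in instance (a) of Proposition~\ref{prop:powers}, we make $g$ short by (ii) and then apply (i). The rest of the loop takes $\sO(d^2)$ operations. Line~\ref{l:gcd} takes $\sO(\sum_m m\deg\chi_m)=\sO(d^2)$ operations by Lemma~\ref{lem:d5}.
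\end{proof}

\subsection{Forbidden values}

\begin{proposition}\label{prop:theta}
In $\sOB(d^{4+\eps})$, one can compute a nonzero $\Theta\in\F_\mu[s]$ of degree at most $d^4+2d+1$ with the following property. If $\Theta(a)\ne0$, then $\bar L_P(a)\bar L_Q(a)\ne0$ and $x+ay$ is separating for $\{\bar P,\bar Q\}$.
\end{proposition}
\begin{proof}
Let $\dot\chi_*$ be the derivative of $\chi_*$, and let $\iota$ be its inverse modulo $\chi_*$. The polynomial
\[h(u,u')=\iota(u')\,\frac{\chi_*(u)-\chi_*(u')-(u-u')\dot\chi_*(u')}{(u-u')^2}\]
has partial degrees $O(d^2)$ and is computed with $\sO(d^4)$ operations. At any pair of distinct roots of $\chi_*$, it equals $1/(u'-u)$.

In instance (b) of Proposition~\ref{prop:powers}, compute a short polynomial $G$ congruent to $(vu'-v'u)\,h(u,u')$, and then $\Tr(G^j)$ for $j\le d^4$. Since $d^4<\mu$, an exponential of series gives
\[\Theta_0(s)=\prod_{\sigma,\sigma'\in Z}(1+s\,G(\sigma,\sigma'))^{m_\sigma m_{\sigma'}},\]
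which is nonzero and has degree at most $d^4$. We return $\Theta(s)=(s-\alpha)\bar L_P(s)\bar L_Q(s)\Theta_0(s-\alpha)$.

Suppose that $\Theta(a)\ne0$, and take two distinct solutions with coordinates $(z,y)$ and $(z',y')$. Their values of $x+ay$ differ by $(z-z')+(a-\alpha)(y-y')$. If $z=z'$, this is nonzero because $a\ne\alpha$. Otherwise, $G$ takes the value $(y-y')/(z-z')$ at this pair. The difference is then $(z-z')(1+(a-\alpha)G)$, which is nonzero because $\Theta_0(a-\alpha)\ne0$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $b$ be an integer of bitsize $O(\log d)$ with $\Theta(b)\ne0$. Then $\mu\nmid L_R(b)$, and $\bar R(t,b)$ has $N_\mu$ distinct roots. A free line $x+by=\beta'$ and the polynomial $R(t,b)$ can be computed deterministically in $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$.
\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:res} over $\F_\mu$. Compute $\bar R(t,b)$ by Lemma~\ref{lem:cost}, take $\beta'\in\{0,\dots,d^2\}$ where it does not vanish, and apply Proposition~\ref{prop:res}.
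\end{proof}

\section{Almost lucky prime}\label{sec:prime}

\subsection{Free line}

Testing $d^2+1$ parallel lines over $\Z$ would exceed our target complexity. We look instead for a prime modulo which $P$ and $Q$ are coprime. The interpolation step in the following test is borrowed from list decoding~\cite{Sud97}.

\begin{lemma}\label{lem:coprime}
Let $\mu$ be a large prime that does not divide $L_P(\alpha)L_Q(\alpha)$. One can decide deterministically whether $\bar P$ and $\bar Q$ are coprime in $\sOB(d^{2.5})$.
\end{lemma}
\begin{proof}
Let $P_1=\bar P(t-\alpha y,y)$, $Q_1=\bar Q(t-\alpha y,y)$ and $G=\gcd(P_1,Q_1)$. The degree of $P_1$ in $y$ equals its total degree, so the same is true of $G$. Compute $g_i=\gcd(P_1(i,y),Q_1(i,y))$ for $1\le i\le2d\delta$.

If $G=1$, then $\prod_i(t-i)^{\deg g_i}$ divides the nonzero resultant of $P_1$ and $Q_1$. In that case, fewer than $d^2/\delta\le d\delta$ of the $g_i$ have degree larger than $\delta$. We may thus answer ``not coprime'' unless some set $\mathcal S$ of $2\delta$ indices satisfies $\deg g_i\le\delta$.

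Given $\mathcal S$, compute a nonzero $F\in\F_\mu[t,y]$ of degree less than $2\delta$ such that $g_i$ divides $F(i,y)$ for all $i\in\mathcal S$. It exists because there are $\delta(2\delta+1)$ unknowns and at most $2\delta^2$ linear conditions. The remainder of $F$ by $G$ with respect to $y$ has degree less than $2\delta$, and it vanishes at $t=i$ for all $i\in\mathcal S$. Hence $G$ divides $F$.

We answer ``coprime'' if and only if $\gcd(F(i,y),g_i)=1$ for some $i\le2d\delta$. If $G\ne1$, no such $i$ exists, since $G(i,y)$ divides both polynomials. If $G=1$, every irreducible factor of $F$ is coprime to $P_1$ or to $Q_1$. By B\'ezout's theorem, $F$, $P_1$ and $Q_1$ then have fewer than $2d\delta$ common zeros, so such an $i$ exists.

The evaluations and gcds take $\sO(d^2\delta)$ operations. The linear system has size $O(d)$ and is solved with $O(d^{2.5})$ operations by fast matrix multiplication~\cite{CW90}.
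\end{proof}

\begin{proposition}\label{prop:free}
A free line can be computed deterministically in $\sOB(d^4+d^{3.5}\tau)$.
\end{proposition}
\begin{proof}
Take $\alpha\in\{0,\dots,2d\}$ with $L_P(\alpha)L_Q(\alpha)\ne0$. Apply Lemma~\ref{lem:coprime} to the first $2H+1$ large primes that do not divide this product. By Lemma~\ref{lem:height}, one of them passes the test. For that prime, compute $\bar R(t,\alpha)\ne0$ by Lemma~\ref{lem:cost}, and take $\beta\in\{0,\dots,d^2\}$ where it does not vanish.
\end{proof}

\subsection{Sum of the defects}

\begin{proposition}\label{prop:defect}
The defects of all the good primes sum to at most $\Lambda=8dH+2d^2\lceil\log d\rceil$, which is in $\sO(d^2\tau)$.
\end{proposition}
\begin{proof}
Every function $\varphi:V\to\mathbb C$ is the restriction of a polynomial in $(x,y)$ of degree at most $2d$. Indeed, by interpolation and Lemma~\ref{lem:reduce}, $u^{2d}\varphi$ agrees on $V$ with a polynomial $F(u,v)$ of degree at most $2d$. Then $u^{-2d}F(u,v)$ is a polynomial of degree at most $2d$ in $(z,y)$, hence in $(x,y)$.

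There are thus $N$ monomials in $(x,y)$, of degree at most $2d$, whose values on $V$ form an invertible matrix $\mathsf M$, with one row per solution. By Galois invariance, $\mathsf M^T\mathsf M$ has rational entries. Let
\[\Delta=(c_xc_y)^{4d}\det(\mathsf M^T\mathsf M)\in\Q\setminus\{0\}.\]
For any absolute value, the entries in the row of $\sigma$ are bounded by $\max(1,|x_\sigma|)^{2d}\max(1,|y_\sigma|)^{2d}$. By Lemma~\ref{lem:height}, $\Delta$ is therefore an integer, and Hadamard's inequality gives $|\Delta|\le N^N2^{8dH}\le2^\Lambda$.

Let $\mu$ be good. By Lemma~\ref{lem:red}, $\mathsf M$ can be reduced, and its reduction has at most $N_\mu$ distinct rows. The rational matrix $\mathsf M^T\mathsf M$ thus has rank at most $N_\mu$ modulo $\mu$. Hence $\mu^{N-N_\mu}$ divides $\Delta$, and the defects sum to at most $\log|\Delta|$.
\end{proof}

\begin{proposition}\label{prop:prime}
A free line and an almost lucky prime can be computed deterministically in $\sOB(d^{4+\eps}+d^{3.5+\eps}\tau)$. A lucky prime can be computed deterministically in $\sOB(d^{4+\eps}\tau)$.
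\end{proposition}
\begin{proof}
Compute a free line and $L_R(\alpha)$ by Propositions~\ref{prop:free} and~\ref{prop:res}. Run Algorithm~\ref{alg:count} on the first $K$ good primes, in $\sOB(d^{2+\eps}K)$, and keep a prime that maximizes $N_\mu$. Its defect is at most $\Lambda/K$. The two claims follow with $K=\lceil\Lambda/\delta\rceil$ and $K=\Lambda+1$.
\end{proof}

\section{From a prime to the integers}\label{sec:lift}

A form that is separating modulo $\mu$ can only fail on two solutions with the same reduction. To exclude the slopes of such pairs, we compute the first nonzero $\mu$-adic digits of their differences, after projection.

Fix rational powers of $\mu$ such that $\mu^{i+j}=\mu^i\mu^j$. The \emph{leading digit} $\ld(\theta)\in\overline\F_\mu$ of $\theta\ne0$ is the reduction of $\theta\mu^{-\nu(\theta)}$. The map $\ld$ is multiplicative and never zero.

In Algorithm~\ref{alg:digits}, we map the roots of a polynomial $f$ to at most $r=2\delta+1$ values, in a way that preserves the leading digits of small differences. We then approximate these values from their power sums, as in Prony's method. The precision needed is thus governed by $\delta$, and not by the multiplicities of the roots.

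\begin{algorithm}[ht]
\caption{Leading digits of small differences}\label{alg:digits}
\begin{algorithmic}[1]
\REQUIRE A large prime $\mu$, and a monic $f\in\Q[t]$ of degree at most $d^2$ and bitsize $\sO(d^2+d\tau)$, with denominators prime to $\mu$, that has at most $\delta$ more distinct roots than $\bar f$
\ENSURE $\Psi\in\F_\mu[X]$ as in Proposition~\ref{prop:digits}
\STATE Let $r=2\delta+1$ and $B=2r(H+2)$
\STATE Compute the squarefree decomposition $\bar f=\prod_mg_m^m$, omitting trivial factors
\STATE Compute modulo $\mu^B$ the monic $\mu$-adic factors $f_m$ of $f$ such that $\bar f_m=g_m^m$\label{l:hensel}
\STATE Let $U_m=w_mf_m^{(m-1)}$, where $w_m\in\Z[t]$ lifts the inverse of $\bar f_m^{(m)}$ modulo $g_m$\label{l:U}
\STATE Compute $\pi_j=\sum_m\Tr(U_m^j\bmod f_m)$ modulo $\mu^B$ for $0\le j<2r$\label{l:sums}
\STATE Find a monic $E=\sum_{i=0}^rE_iX^i$, with integers $0\le E_i<\mu^B$, such that $\sum_iE_i\pi_{i+j}\equiv0\pmod{\mu^B}$ for $0\le j<r$\label{l:E}
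\STATE Compute $\sum_jc_jX^j=\Res_Y(E(Y),E(X+Y))$, divided by the largest possible power of $X$\label{l:diff}
\RETURN the product, over the edges of the Newton polygon of the points $(j,\nu(c_j))$, of $\sum_j\ld(c_j)X^{j-j_0}$, where $j$ ranges over the points on the edge and $j_0$ is the least such index
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:digits}
Algorithm~\ref{alg:digits} runs in $\sOB(d^4+d^{3.5+\eps}\tau)$. Its output $\Psi$ has degree at most $r^2$ and satisfies $\Psi(0)\ne0$. Moreover, $\Psi(\ld(\theta-\theta'))=0$ for all roots $\theta,\theta'$ of $f$ such that $0<\nu(\theta-\theta')\le H+1$.
\end{proposition}
\begin{proof}
We prove correctness in three steps, and then bound the complexity.

\emph{The map $U$.} Modulo $g_m$, we have $\bar f_m^{(m-1)}\equiv0$ and $\bar f_m^{(m)}\equiv m!\,(g_m')^m$. The latter is invertible, so $w_m$ exists, and $\bar U_m'\equiv1$ modulo $g_m$. For a root $\theta$ of $f_m$, set $U(\theta)=U_m(\theta)$. Two distinct roots $\theta,\theta'$ with the same reduction belong to the same $f_m$. Their divided difference reduces to $\bar U_m'(\bar\theta)$, so
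\begin{equation}\label{eq:U}
\frac{U(\theta)-U(\theta')}{\theta-\theta'}\quad\text{reduces to }1 .
\end{equation}
If a root $\theta$ of $f_m$ shares its reduction with no other root, it has multiplicity $m$, and $U(\theta)=0$. By the hypothesis on $f$, at most $2\delta$ distinct roots are not of this kind. Hence $U$ takes $r'\le r$ distinct values $\zeta_l$, all of nonnegative valuation. We have $\pi_j=\sum_ln_l\zeta_l^j$, where the $n_l$ are positive integers with sum $\deg f<\mu$.

The polynomial $\Pi=X^{r-r'}\prod_l(X-\zeta_l)$ has $\mu$-adic integer coefficients, by Galois invariance. Its reduction modulo $\mu^B$ satisfies the congruences of Line~\ref{l:E}, so a solution $E$ exists.

\emph{The roots of $E$.} We claim that, for any solution $E$ and any $\zeta$ among the $\zeta_l$, some root $\eta$ of $E$ satisfies $\nu(\eta-\zeta)>H+1$. Let $S=\sum_ln_l/(X-\zeta_l)=\sum_j\pi_jX^{-j-1}$, and let $A$ be the polynomial part of $ES$. The coefficients of $X^{-1},\dots,X^{-r}$ in $ES-A$ are divisible by $\mu^B$, and they determine the polynomial $\Pi\,(ES-A)$. Hence
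\begin{equation}\label{eq:S}
S=\frac AE+\frac{\mu^BA_1}{E\,\Pi},
\end{equation}
where the polynomial $A_1$ has $\mu$-adic integer coefficients.

Let $\varpi=\mu^{H+2}$. Substitute $X=\zeta+\varpi Y$ in \eqref{eq:S}, multiply by $\varpi$, and reduce with respect to the Gauss valuation in $Y$.
\begin{itemize}
\item The left-hand side reduces to $\sum n_l/(Y-\bar\xi_l)$, summed over the $l$ for which $\xi_l=(\zeta_l-\zeta)/\varpi$ has nonnegative valuation. Its residue at $Y=0$ is an integer between $1$ and $d^2<\mu$, so it has a pole there.
\item The last term reduces to zero. Indeed, each of the $2r$ linear factors of $E\,\Pi$ has Gauss valuation at most $H+2$, and $B=2r(H+2)$.
\item If the claim fails, then $E(\zeta+\varpi Y)/E(\zeta)$ reduces to $1$. The term $\varpi A/E$, which has nonnegative valuation by the first two points, then reduces to a polynomial.
\end{itemize}
A polynomial has no pole, so the claim holds.

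\emph{The output.} Let $0<\nu(\theta-\theta')\le H+1$. By \eqref{eq:U} and the claim, $E$ has two roots $\eta,\eta'$ such that $(\eta-\eta')/(\theta-\theta')$ reduces to $1$. Then $\lambda=\eta-\eta'$ is a nonzero root of $\sum_jc_jX^j$, and $\ld(\lambda)=\ld(\theta-\theta')$. The terms of least valuation in $\sum_jc_j\lambda^j=0$ lie on one edge of the Newton polygon, and their leading digits sum to zero. Hence $\Psi(\ld(\lambda))=0$. Each factor of $\Psi$ has a nonzero constant term, and the widths of the edges sum to at most $r^2$.

\emph{Complexity.} We have $B\in\sO(d^{1.5}\tau)$. Reducing $f$ modulo $\mu^B$ and performing Lines~\ref{l:hensel} and~\ref{l:U} cost $\sOB(d^4+d^2B)$. In Line~\ref{l:sums}, we apply instance (c) of Proposition~\ref{prop:powers} to each $f_m$, with $e=\deg f_m+2r$. There are $O(d)$ factors $f_m$, so these values of $e$ sum to $O(d^2)$, and the cost is $\sOB(d^{2+\eps}B)$. Line~\ref{l:E} costs $\sOB(r^3B)$, by Gaussian elimination with pivots of least valuation in the remaining submatrix. Line~\ref{l:diff} costs $\sOB(r^4B)=\sOB(d^2B)$ by Lemma~\ref{lem:cost}, and the last line is softly linear in the size of that resultant.
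\end{proof}

\section{Wrap up}\label{sec:wrap}

Algorithm~\ref{alg:main} puts the previous sections together.

\begin{algorithm}[ht]
\caption{Separating form}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Coprime $P,Q\in\Z[x,y]$ of degree at most $d$ and bitsize at most $\tau$
\ENSURE A separating form $x+ay$ for $\{P,Q\}$
\STATE Compute a free line and an almost lucky prime $\mu$ (Proposition~\ref{prop:prime})
\STATE Compute $\Theta$ (Proposition~\ref{prop:theta}) and the two least integers $b_1,b_2\ge0$ that are not roots of $\Theta$
\STATE For $i=1,2$, compute $R(t,b_i)$, and let $\Psi_i$ be the output of Algorithm~\ref{alg:digits} on $R(t,b_i)/L_R(b_i)$\label{l:psi}
\STATE Compute $\Xi(s)=\Res_X(\Psi_2(X),\Psi_1(sX))\in\F_\mu[s]$
\RETURN $x+ay$ for the least integer $a\ge0$ such that, in $\F_\mu$, $a\notin\{b_1,b_2\}$, $\Theta(a)\ne0$ and $\Xi\big(\frac{b_1-a}{b_2-a}\big)\ne0$
\end{algorithmic}
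\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\eps>0$ be fixed, and let $P,Q\in\Z[x,y]$ be coprime, of total degree at most $d$ and bitsize at most $\tau$. A separating form $x+ay$ for $\{P,Q\}$, with $a$ an integer and $0\le a\le d^4+O(d^2)$, can be computed deterministically with $\sOB(d^{4+\eps}+d^{3.5+\eps}\tau)$ bit operations.
\end{theorem}
\begin{proof}
We first check that Algorithm~\ref{alg:main} is well defined. The polynomial $R(t,b_i)$ has at most $N\le N_\mu+\delta$ distinct roots, so by Lemma~\ref{lem:proj} the inputs in Line~\ref{l:psi} are valid. Up to a nonzero constant, $\Xi(s)=\prod_{\Psi_2(\xi)=0}\Psi_1(s\xi)$. This polynomial is nonzero, has degree at most $r^4$, and vanishes at every quotient of a root of $\Psi_1$ by a root of $\Psi_2$. The map $a\mapsto(b_1-a)/(b_2-a)$ is injective, so at most $d^4+2d+3+r^4$ residues are excluded. This number is $d^4+O(d^2)$, and it is less than $100d^4<\mu$ since $r\le3d$. The integer $a$ thus exists and has the announced size.

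Suppose now that $x+ay$ takes the same value at two distinct solutions $\sigma,\sigma'$. Then $\lambda=y_\sigma-y_{\sigma'}$ is nonzero. By Lemma~\ref{lem:height}, $c_y\lambda$ is an algebraic integer whose conjugates have modulus at most $2^{H+1}$. In a Galois extension of $\Q$ of degree $n$ that contains the coordinates of the solutions, its norm is a nonzero integer of absolute value at most $2^{n(H+1)}$. The valuations of its $n$ conjugates thus sum to at most $n(H+1)$. Since $a$ is rational, we may replace $(\sigma,\sigma')$ by any conjugate pair. We can therefore assume that $\nu(\lambda)\le H+1$.

As $\Theta(a)\ne0$, the form $x+ay$ is separating modulo $\mu$. Hence $\sigma$ and $\sigma'$ have the same reduction, and $\nu(\lambda)>0$. For $i=1,2$, the values of $x+b_iy$ at $\sigma$ and $\sigma'$ are roots of $R(t,b_i)$. They differ by $(b_i-a)\lambda$, and $b_i-a$ is prime to $\mu$. By Proposition~\ref{prop:digits}, $(b_i-a)\ld(\lambda)$ is a root of $\Psi_i$. Thus $(b_1-a)/(b_2-a)$ is a root of $\Xi$, which contradicts the choice of $a$.

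The cost of the first three lines is given by Propositions~\ref{prop:prime}, \ref{prop:theta} and~\ref{prop:digits} and Lemma~\ref{lem:proj}. Computing $\Xi$ costs $\sOB(r^6)=\sOB(d^3)$ by Lemma~\ref{lem:cost}. Finally, $b_1$, $b_2$ and $a$ are found by multipoint evaluation in $\sOB(d^4)$.
\end{proof}

\section{Las-Vegas algorithm}\label{sec:lv}

With random choices, a lucky prime can be certified from two projections, and Sections~\ref{sec:prime} and~\ref{sec:lift} are not needed.

\begin{lemma}\label{lem:lv}
A free line and a lucky prime can be computed by a Las-Vegas algorithm of expected complexity $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$.
\end{lemma}
\begin{proof}
Take two distinct integers $\alpha_1,\alpha_2\in\{0,\dots,2d+1\}$ that are not roots of $L_PL_Q$. For $i=1,2$, draw $\beta_i$ in $\{0,\dots,2d^2\}$ until the line $x+\alpha_iy=\beta_i$ is free. Each draw succeeds with probability at least $1/2$. Compute $R_i=R(t,\alpha_i)$ by Proposition~\ref{prop:res}. Its number $n_i$ of distinct roots is given by $\gcd(R_i,R_i')$, at an expected cost of $\sOB(d^4+d^3\tau)$ by Lemma~\ref{lem:cost}.

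Accept a prime $\mu$ if it is good for both lines and if $\bar R_i$ has $n_i$ distinct roots for $i=1,2$. Reduction is then injective on the roots of each $R_i$. Two distinct solutions are distinguished by $x+\alpha_1y$ or by $x+\alpha_2y$, so they have distinct reductions. Every accepted prime is thus lucky.

A large prime that is rejected either is not good for one of the lines, or divides the discriminant of the primitive squarefree part of some $R_i$. By Mignotte's and Hadamard's bounds, there are at most $K$ such primes, for an explicit $K\in\sO(d^4+d^3\tau)$. We list the first $2K$ large primes and draw among them until one is accepted. The list and each test cost $\sOB(d^4+d^3\tau)$, and the expected number of tests is at most two.
\end{proof}

\begin{theorem}\label{thm:lv}
Under the hypotheses of Theorem~\ref{thm:main}, a separating form $x+ay$ with $0\le a<2d^4$ can be computed by a Las-Vegas algorithm of expected bit complexity $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$.
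\end{theorem}
\begin{proof}
Compute a lucky prime $\mu$ by Lemma~\ref{lem:lv} and $\Theta$ by Proposition~\ref{prop:theta}. Return the least $a\ge0$ with $\Theta(a)\ne0$, which satisfies $a\le d^4+2d+1<2d^4$. Distinct solutions have distinct reductions, and $x+ay$ separates these reductions.
\end{proof}

\section{Rational Univariate Representation}\label{sec:rur}

Let $x+ay$ be separating, and set $t_\sigma=x_\sigma+ay_\sigma$ and $f_*=\prod_\sigma(t-t_\sigma)$. The associated RUR~\cite{Rou99} consists of the polynomials
\[f=\prod_{\sigma\in V}(t-t_\sigma)^{m_\sigma}\qquad\text{and}\qquad F_h=f_*\sum_{\sigma\in V}\frac{m_\sigma h(\sigma)}{t-t_\sigma}\quad\text{for }h\in\{1,x,y\}.\]
The solutions are the values of $(F_x/F_1,F_y/F_1)$ at the roots of $f$. As in~\cite{BLPR15}, we express these polynomials through $R$ and its derivatives.

\begin{theorem}\label{thm:rur}
Under the hypotheses of Theorem~\ref{thm:main}, a separating form and the associated RUR can be computed deterministically in $\sOB(d^{4+\eps}\tau)$, and by a Las-Vegas algorithm of expected bit complexity $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$.
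\end{theorem}
\begin{proof}
Compute a lucky prime $\mu$ by Proposition~\ref{prop:prime} or Lemma~\ref{lem:lv}. We show that the remaining steps can be done deterministically in $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$. Choose $a$ as in Theorem~\ref{thm:lv}. Lemma~\ref{lem:proj} gives a free line $x+ay=\beta$ and $R(t,a)=L_R(a)f$.

The $t_\sigma$ have distinct reductions modulo $\mu$. Hence the $\mu$-adic factor $f_m$ of $f$ defined in Algorithm~\ref{alg:digits} is the $m$-th power of $\prod_{m_\sigma=m}(t-t_\sigma)$. Hensel lifting, followed by the extraction of $m$-th roots of the reversed polynomials, gives $f_*$ modulo $\mu^B$ in $\sOB(d^2B)$. By Gauss's lemma and Mignotte's bound, $L_R(a)f_*$ is an integer polynomial of bitsize $\sO(d^2+d\tau)$. It is thus recovered with $B\in\sO(d^2+d\tau)$.

Next, let $\Gamma=\sum_\sigma m_\sigma y_\sigma/(t-t_\sigma)$. Differentiating \eqref{eq:R} gives
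\[L_R(a)R(t,a)\,\Gamma=L_R'(a)R(t,a)-L_R(a)\,\partial_sR(t,a),\]
which is an integer polynomial of bitsize $\sO(d^2+d\tau)$. We compute it modulo $\sO(d^2+d\tau)$ primes that are good for the line $x+ay=\beta$. In the coordinates of Section~\ref{sec:formula} for this line, we have $z=t-\beta$ and $y_\sigma/(t-t_\sigma)=-v_\sigma/(1-u_\sigma z)$. By Lemma~\ref{lem:red}, the series $-\sum_j\Tr(u^jv)z^j$ is therefore $\bar\Gamma$ plus a constant, which comes from the points with $u=0$. Its product with $\bar R(t,a)$ is a polynomial of degree at most $d^2$, whose remainder modulo $\bar R(t,a)$ is $\bar R(t,a)\bar\Gamma$. Only the traces with $j\le d^2$ are needed, so each prime costs $\sOB(d^{2+\eps})$ by Proposition~\ref{prop:powers}.

Finally, $F_1=f_*f'/f$, $F_y=f_*\Gamma$ and $F_x=tF_1-(\deg f)f_*-aF_y$. After scaling by a bounded power of $L_R(a)$, these are products and exact quotients of integer polynomials of degree $O(d^2)$ and bitsize $\sO(d^2+d\tau)$. They cost $\sOB(d^4+d^3\tau)$ by Kronecker substitution and Mignotte's bound.
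\end{proof}

\section{Conclusion}

A separating form of an arbitrary zero-dimensional system of two bivariate polynomials can be computed in $\sOB(d^{4+\eps}+d^{3.5+\eps}\tau)$ in the worst case, and in $\sOB(d^{4+\eps}+d^{3+\eps}\tau)$ in the Las-Vegas setting. The second bound also covers the RUR, and it is within a factor $d^\eps$ of the bound $\sO(d^4+d^3\tau)$ on the size of that representation~\cite{BLPR15}.

In the term that depends on $\tau$, a gap remains between the two settings: $\sqrt d$ for the separating form and $d$ for the RUR. A related open problem is to compute the squarefree part of an integer polynomial deterministically in softly linear time (see~\cite{FN26}). We have not addressed the computation of isolating boxes. Our results are also asymptotic in nature, because the factors hidden in Lemma~\ref{lem:ku} grow quickly as $\eps$ decreases.

\end{document}
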